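\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\LN}{\overline{L}^N}
\newcommand{\PV}{P^{\VV}}

\title{An Elementary Proof of Time-Uniform Error Bounds\\ for Cloning Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

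\begin{abstract}
Cloning algorithms approximate normalized Feynman-Kac measures by the empirical distribution of $N$ interacting particles. Angeli, Grosskinsky and Johansen showed that, for a general class of such systems, the $L^p$ error is of order $N^{-1/2}$ and the bias of order $N^{-1}$, uniformly in time. We give a short and self-contained proof of their theorem. The system is restarted once, a fixed time before the final horizon. After the restart, the interaction acts on the relevant linear observable as a restoring drift and can be discarded, while the error inherited from earlier times is halved. The argument uses neither martingale inequalities nor an expansion of the non-linear flow. It applies to every population size, and gives Gaussian concentration at no extra cost.
\end{abstract}

\section{Introduction}

Cloning algorithms \cite{GKP,LT} are used in statistical physics to compute large deviations of additive observables of jump processes. They simulate a population of $N$ copies of the process, which are duplicated or removed according to a potential $\VV$. Angeli, Grosskinsky and Johansen \cite{AGJ} identified these algorithms as particle approximations of Feynman-Kac models. Their main result \cite[Theorem 3.2]{AGJ} bounds the random and the systematic error uniformly in time, for any particle system that satisfies a few conditions on its generator.

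The proof in \cite{AGJ} follows Rousset \cite{Rousset}, as does the treatment of Moran models by Cloez and Corujo \cite{CC}. It combines a martingale moment inequality with a time window of length of order $\log N$ to obtain a rate $N^{-\delta/2}$, and then improves the exponent by an iteration which passes from moments of order $2p$ to moments of order $p$. The most direct proof of such bounds that we know is due to Journel and Rousset \cite{JR}, for mean field systems. They avoid the iteration by a stochastic analysis of the backward error process, a ratio of two empirical averages, over the whole time interval, and they also obtain exponential concentration. Related backward methods appear in \cite{AD} and, for hard killing, in \cite{CCJS}. For a branching model with Moran interactions, Cox, Horton and Villemonais \cite{CHV} prove the $L^2$ bound by summing the increments of the same ratio over unit time steps, each increment being controlled through an earlier estimate for weighted empirical measures.

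In this paper we prove the theorem of \cite{AGJ} without martingale estimates, without summing local errors, and without applying the generator to a ratio. Two observations make this possible.
\begin{itemize}
\item One may assume $\VV\geq0$. An empirical average $F$ whose test function is transported by the linear Feynman-Kac semigroup then has drift $-\mu^N_t(\VV)F$. This points towards zero whatever the value of $\mu^N_t(\VV)$, so the non-linearity can be dropped from an upper bound. The resulting estimate is good on bounded time intervals.
\item The error carried across a time window is bounded by the error at the start of that window, evaluated on another \emph{deterministic} test function. For a suitable window length, independent of $N$, this function is half as large. The worst-case error over all times and test functions therefore bounds itself with a factor $1/2$.
\end{itemize}
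The general principle that local accuracy and stability give uniform accuracy is classical, see \cite{DG} for Feynman-Kac models in discrete time and \cite{SS} for an abstract formulation. Test functions transported by the semigroup are used throughout the works above, and $\cosh$ is a standard test function for concentration. Our passage from the $L^2$ bound to the bias is the one in \cite{Rousset,AGJ}. The contribution here is the short route to the moment bounds, which is the long part of those papers.

Section \ref{sec:setting} introduces the Feynman-Kac model, and Section \ref{sec:ips} the particle systems and the theorem. The whole proof is contained in Section \ref{sec:proof}, and Section \ref{sec:discussion} comments on its scope.

\section{Mathematical Setting}\label{sec:setting}

\subsection{Dynamics and Feynman-Kac models}

Let $E$ be a locally compact Polish space, $\PP(E)$ the set of its Borel probability measures, and $\CC_b(E)$ the space of bounded continuous functions with the supremum norm $\|\cdot\|$. As in \cite{AGJ}, we fix a pure jump Feller process $(X_t:t\geq0)$ with bounded rates, whose generator $\LL$ is thus a bounded operator on $\CC_b(E)$, and a potential $\VV\in\CC_b(E)$. The tilted generator $\LL^\VV f:=\LL f+\VV f$ generates the positive semigroup
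\[
\PV(t)f(x)=e^{t\LL^\VV}f(x)=\E_x\Big[f(X_t)\exp\Big(\int_0^t\VV(X_s)\,ds\Big)\Big],
\]
which satisfies $\|\PV(t)f\|\leq e^{t\|\VV\|}\|f\|$. For $\mu_0\in\PP(E)$, the unnormalized and normalized Feynman-Kac measures are
\[
\nu_t(f):=\mu_0\big(\PV(t)f\big)\qquad\text{and}\qquad\mu_t(f):=\nu_t(f)/\nu_t(1).
\]
The semigroup property and the identity $\LL^\VV1=\VV$ give, for $0\leq s\leq T$,
\begin{equation}\label{flow}
\mu_s\big(\PV(T-s)f\big)=\frac{\nu_T(f)}{\nu_s(1)}\qquad\text{and}\qquad\frac{d}{ds}\log\nu_s(1)=\mu_s(\VV).
\end{equation}

\begin{assumption}[Asymptotic stability]\label{ass:stab}
There are $\lambda_0\in\R$, $\mu_\infty\in\PP(E)$ and $r\in\CC_b(E)$ with $\inf r>0$ and $\LL^\VV r=\lambda_0r$, and constants $\alpha>0$, $\rho\in(0,1)$, such that
\begin{equation}\label{stab}
\big\|e^{-t\lambda_0}\PV(t)f-\mu_\infty(f)\,r\big\|\leq\alpha\rho^t\|f\|\qquad\text{for all }t\geq0,\ f\in\CC_b(E).
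\end{equation}
\end{assumption}

\begin{remark}
In \cite[Assumption 2.2]{AGJ} this inequality is printed without the factor $r$. Inserting the positive eigenfunction for $f$ and letting $t\to\infty$ then shows that it is constant, so the printed assumption is the special case $r\equiv1$ of ours. As pointed out in \cite{CC}, that case forces $\VV$ to be constant. The form \eqref{stab}, with $1/r$ bounded, is the one produced by the argument in the appendix of \cite{AGJ}. Our proof covers both forms, as well as a third given in Appendix \ref{app}.
\end{remark}

\subsection{McKean interpretations}

A McKean generator for this model is a family of Markov generators $\overline{\LL}_\mu$, indexed by $\mu\in\PP(E)$, such that
\begin{equation}\label{mckean}
\mu\big(\overline{\LL}_\mu f\big)=\mu\big(\LL^\VV f\big)-\mu(\VV)\,\mu(f)\qquad\text{for all }f\in\CC_b(E).
\end{equation}
Different choices lead to different algorithms. Only the identity \eqref{mckean} will matter below.

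\section{Interacting Particle Approximations}\label{sec:ips}

Consider a Markov process $\xi_t=(\xi^1_t,\dots,\xi^N_t)$ on $E^N$ with generator $\LN$ on $\CC_b(E^N)$. Write
\[
m(\ux):=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad\mu^N_t:=m(\xi_t),\qquad\eta^N_t:=\mu^N_t-\mu_t
\]
for the empirical distribution and its error. A generator defined on all of $\CC_b(E^N)$ is closed and therefore bounded. The transition kernels are then differentiable at time $0$ in total variation, so there is a bounded jump kernel $q^N$ with
\[
\LN F(\ux)=\int\big(F(\uy)-F(\ux)\big)\,q^N(\ux,d\uy).
\]
The carr\'e du champ $\Gamma^N(F):=\LN(F^2)-2F\,\LN F$ is the same integral with the increment squared. For $s\mapsto\Psi_s\in\CC_b(E^N)$ continuously differentiable in norm, and any initial law, we have Dynkin's formula
\begin{equation}\label{dynkin}
\frac{d}{ds}\E\big[\Psi_s(\xi_s)\big]=\E\big[(\partial_s+\LN)\Psi_s(\xi_s)\big].
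\end{equation}

\begin{assumption}\label{ass:ips}
There are constants $\sigma,K<\infty$, independent of $N$, such that the following holds. For every $f\in\CC_b(E)$, the observable $F(\ux)=m(\ux)(f)$ satisfies
\begin{subequations}
\begin{align}
\LN F(\ux)&=m(\ux)\big(\overline{\LL}_{m(\ux)}f\big),\label{A1}\\
\Gamma^N(F)(\ux)&\leq\sigma^2\|f\|^2/N.\label{A2}
\end{align}
Moreover,
\begin{gather}
\text{each jump changes the state of at most $K$ particles},\label{A3}\\
\xi^1_0,\dots,\xi^N_0\text{ are independent with law }\mu_0.\label{A4}
\end{gather}
\end{subequations}
\end{assumption}

\begin{remark}
These conditions follow from \cite[Assumption 3.1]{AGJ}, which is verified in that paper for mean field systems and for the cloning algorithm. There $\Gamma^N(F)$ is required to equal $N^{-1}m(\ux)(G_{m(\ux)}(f,f))+O(\|f\|^2/N^2)$ with uniformly bounded bilinear maps $G_\mu$, and this implies \eqref{A2}.

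Condition \eqref{A3} is stated in \cite{AGJ} as an almost sure property of paths. If it is known only for the initial law \eqref{A4}, one restricts attention throughout to the starting points $\ux$ from which it holds almost surely. For these, $q^N(\ux,\cdot)$ moves at most $K$ particles, being proportional to the law of the first jump. By the Markov property, $\xi_t$ is almost surely such a point for each $t$, and this is all we use.
\end{remark}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:stab} and \ref{ass:ips} hold. There are constants $c_p$, for $p\geq2$, and $c'$ such that, for all $N$ and all $f\in\CC_b(E)$,
\begin{align}
\sup_{T\geq0}\,\E\Big[\big|\mu^N_T(f)-\mu_T(f)\big|^p\Big]^{1/p}&\leq\frac{c_p\|f\|}{N^{1/2}},\label{Lp}\\
\sup_{T\geq0}\,\Big|\E\big[\mu^N_T(f)\big]-\mu_T(f)\Big|&\leq\frac{c'\|f\|}{N}.\label{bias}
\end{align}
Moreover, there is a constant $C\geq1$ such that, for all $N$, $T\geq0$, $\|f\|\leq1$ and $0\leq\theta\leq N$,
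\begin{equation}\label{exp}
\E\big[\cosh\big(\theta\,\eta^N_T(f)\big)\big]\leq e^{C\theta^2/N}.
\end{equation}
\end{thm}

The estimates \eqref{Lp} and \eqref{bias} form Theorem 3.2 of \cite{AGJ}, where the second is stated for large $N$. We deduce both from \eqref{exp}.

\begin{remark}
For $\|f\|\leq1$ and $0\leq u\leq2$, Markov's inequality and \eqref{exp} with $\theta=Nu/(2C)$ give
\[
\sup_{T\geq0}\,\P\big(|\mu^N_T(f)-\mu_T(f)|\geq u\big)\leq2e^{-Nu^2/(4C)}.
\]
For $u>2$ the probability is zero. A bound of this type was obtained for mean field systems in \cite{JR}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Adding a constant $c$ to $\VV$ multiplies $\PV(t)$ by $e^{ct}$ and shifts $\lambda_0$ by $c$. It does not affect $\mu_t$, the right-hand side of \eqref{mckean}, or the validity of either assumption. We therefore suppose from now on that $\VV\geq0$.

\subsection{Properties of the semigroup}

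Asymptotic stability enters only through the following standard consequence.

\begin{lemma}\label{lem:stab}
There is a constant $\beta>0$ such that, whenever $t\geq0$ and $g\in\CC_b(E)$ satisfy $\mu(\PV(t)g)=0$ for some $\mu\in\PP(E)$,
\[
\|\PV(t)g\|\leq\beta\rho^t\,\|g\|\,\inf_E\PV(t)1.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\sup r/\inf r$ and write $e^{-t\lambda_0}\PV(t)g=\mu_\infty(g)\,r+\varepsilon$, where $\|\varepsilon\|\leq\alpha\rho^t\|g\|$. Integrating against $\mu$ gives $|\mu_\infty(g)|\inf r\leq\|\varepsilon\|$, and hence $\|\PV(t)g\|\leq e^{t\lambda_0}(1+\kappa)\|\varepsilon\|$. By positivity, $\PV(t)1\geq\PV(t)r/\sup r\geq e^{t\lambda_0}/\kappa$. So $\beta=\alpha\kappa(1+\kappa)$ will do.
\end{proof}

\subsection{A finite-time estimate}

We write $\E_{\ux}$ for expectation with respect to the particle system started at $\ux$.

\begin{lemma}\label{lem:local}
Let $\ux\in E^N$, $t\geq0$ and $g\in\CC_b(E)$ satisfy $m(\ux)(\PV(t)g)=0$. Then, with $b:=e^{t\|\VV\|}\|g\|$,
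\[
\E_{\ux}\big[\cosh\mu^N_t(g)\big]\leq\exp\Big(\frac{t\sigma^2b^2}{2N}\,e^{2Kb/N}\Big).
\]
\end{lemma}

\begin{proof}
For $0\leq s\leq t$, let $F_s:=m(\cdot)(\PV(t-s)g)$. By \eqref{A1} and \eqref{mckean},
\[
(\partial_s+\LN)F_s=-m(\cdot)(\VV)\,F_s.
\]
Since $\|\PV(t-s)g\|\leq b$, condition \eqref{A2} gives $\Gamma^N(F_s)\leq\sigma^2b^2/N$, and by \eqref{A3} a jump changes $F_s$ by at most $2Kb/N$. Taylor's formula gives, for real $a$ and $\delta$,
\[
\cosh(a+\delta)-\cosh a\leq\delta\sinh a+\tfrac12\delta^2e^{|\delta|}\cosh a.
\]
Applying this to the jumps of $F_s$ and integrating against $q^N$, we find
\[
(\partial_s+\LN)\cosh F_s\leq-m(\cdot)(\VV)\,F_s\sinh F_s+\frac{\sigma^2b^2}{2N}\,e^{2Kb/N}\cosh F_s.
\]
The first term on the right is non-positive, because $\VV\geq0$ and $a\sinh a\geq0$. As $F_0(\ux)=0$ and $F_t(\xi_t)=\mu^N_t(g)$, the claim follows from \eqref{dynkin} and Gronwall's inequality.
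\end{proof}

\subsection{$L^p$ and bias estimates}

\begin{proof}[Proof of \eqref{exp}]
Choose $\tau>0$ with $4\beta\rho^\tau\leq1$, and set
\[
B:=4e^{\tau\|\VV\|},\qquad C:=\max\big\{1,\ 8\beta^2,\ \tfrac12\tau\sigma^2B^2e^{2KB}\big\}.
\]
Fix $N$ and $\theta\in[0,N]$. We have to show that
\[
H:=\sup_{T\geq0}\,\sup_{\|f\|\leq1}\E\big[\cosh\big(\theta\,\eta^N_T(f)\big)\big]\qquad\text{is at most}\qquad A:=e^{C\theta^2/N}.
\]
Note that $H\leq\cosh(2\theta)$ is finite.

Take $T\geq0$ and $\|f\|\leq1$. Let $t:=\min\{T,\tau\}$ and $s:=T-t$, and consider the prediction of $\mu^N_T(f)$ made at time $s$,
\[
z:=\frac{\mu^N_s(\PV(t)f)}{\mu^N_s(\PV(t)1)}\in[-1,1].
\]
Since $\eta^N_T(f)=(\mu^N_T(f)-z)+(z-\mu_T(f))$, convexity gives
\begin{equation}\label{split}
\cosh\big(\theta\,\eta^N_T(f)\big)\leq\tfrac12\cosh\big(2\theta(\mu^N_T(f)-z)\big)+\tfrac12\cosh\big(2\theta(z-\mu_T(f))\big).
\end{equation}

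\emph{The new error.} Given $\xi_s=\ux$, the number $z$ is fixed, and $g:=2\theta(f-z)$ satisfies $m(\ux)(\PV(t)g)=0$ and $\|g\|\leq4\theta$. By the Markov property, Lemma \ref{lem:local} applies with $b\leq B\theta\leq BN$ and yields
\begin{equation}\label{new}
\E\big[\cosh\big(2\theta(\mu^N_T(f)-z)\big)\big]\leq A.
\end{equation}

\emph{The inherited error.} Let $\overline f:=f-\mu_T(f)$, and define the deterministic function
\[
h:=\frac{2\,\PV(t)\overline f}{\inf_E\PV(t)1}\in\CC_b(E).
\]
By \eqref{flow} we have $\mu_s(h)=0$, so Lemma \ref{lem:stab} gives $\|h\|\leq4\beta\rho^t$. Furthermore,
\[
2\,|z-\mu_T(f)|=\frac{2\,|\mu^N_s(\PV(t)\overline f)|}{\mu^N_s(\PV(t)1)}\leq|\mu^N_s(h)|=|\eta^N_s(h)|.
\]
If $T\geq\tau$, then $\|h\|\leq1$, and $\E[\cosh(\theta\eta^N_s(h))]\leq H$ by the definition of $H$. If $T<\tau$, then $s=0$, and by \eqref{A4} $\eta^N_0(h)$ is an average of $N$ independent centred variables bounded by $4\beta$. Hoeffding's lemma \cite{Hoeffding} states that $\E[e^Y]\leq e^{a^2/2}$ for centred $Y$ with $|Y|\leq a$, so $\E[\cosh(\theta\eta^N_0(h))]\leq e^{8\beta^2\theta^2/N}\leq A$. In both cases,
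\begin{equation}\label{old}
\E\big[\cosh\big(2\theta(z-\mu_T(f))\big)\big]\leq\max\{H,A\}.
\end{equation}

Inserting \eqref{new} and \eqref{old} into \eqref{split} and taking the supremum over $T$ and $f$, we get
\[
H\leq\tfrac12A+\tfrac12\max\{H,A\}.
\]
Since $H$ is finite, $H\leq A$.
\end{proof}

\begin{proof}[Proof of \eqref{Lp}]
By homogeneity we may assume $\|f\|=1$. Take $\theta=N^{1/2}$ in \eqref{exp} and use $|y|^p\leq p^pe^{|y|}\leq2p^p\cosh y$. This gives \eqref{Lp} with $c_p=p\,(2e^C)^{1/p}$.
\end{proof}

\begin{proof}[Proof of \eqref{bias}]
Fix $T\geq0$ and $f\in\CC_b(E)$. With $\overline f:=f-\mu_T(f)$ and $0\leq s\leq T$, let
\[
w_s:=\frac{\PV(T-s)\overline f}{\mu_s(\PV(T-s)1)}=\frac{\nu_s(1)}{\nu_T(1)}\,\PV(T-s)\overline f.
\]
By \eqref{flow}, $\mu_s(w_s)=0$ and $\partial_sw_s=\mu_s(\VV)w_s-\LL^\VV w_s$. By Lemma \ref{lem:stab}, $\|w_s\|\leq2\beta\rho^{T-s}\|f\|$. Now \eqref{dynkin}, \eqref{A1} and \eqref{mckean} give
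\[
\frac{d}{ds}\E\big[\mu^N_s(w_s)\big]=\E\big[\big(\mu_s(\VV)-\mu^N_s(\VV)\big)\,\mu^N_s(w_s)\big]=-\E\big[\eta^N_s(\VV)\,\eta^N_s(w_s)\big].
\]
We have $\E[\mu^N_0(w_0)]=\mu_0(w_0)=0$ and $\mu^N_T(w_T)=\eta^N_T(f)$. Integrating, and using the Cauchy-Schwarz inequality and \eqref{Lp} with $p=2$, we conclude that
\[
\big|\E\big[\eta^N_T(f)\big]\big|\leq\frac{c_2^2\,\|\VV\|}{N}\int_0^T\|w_s\|\,ds\leq\frac{2\beta c_2^2\,\|\VV\|}{\log(1/\rho)}\cdot\frac{\|f\|}{N}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

The decomposition behind \eqref{split} also appears in \cite{Rousset,AGJ}, and the difference lies in the inherited error. In \cite{AGJ} it is bounded by a deterministic multiple of $\rho^t$. This has to be made small in $N$, which forces $t$ to be of order $\log N$, costs a power of $N$ in the finite-time estimate, and makes the subsequent iteration necessary. In \eqref{old} we keep the information that it is itself a particle error, so that a factor $1/2$ suffices and $t$ stays bounded. On a bounded window the growth of $\PV(t)$ is harmless. We are then free to choose $\VV\geq0$, for which the non-linear term has a favourable sign, rather than cancel that term by working with a ratio as in \cite{JR}.

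The constants depend only on $\beta$, $\rho$, $\sigma$, $K$ and the oscillation of $\VV$, and in particular not on $\mu_0$. They are explicit but large, since the finite-time estimate is crude. We have kept to the jump processes of \cite{AGJ}, and make no claim about the more general dynamics treated in \cite{JR,CHV,CCJS}.

\appendix

\section{Asymptotic Stability}\label{app}

Stability can also be expressed without eigenfunctions. Write $\Phi_t(\mu)(f):=\mu(\PV(t)f)/\mu(\PV(t)1)$, and suppose that for some $\tilde\alpha>0$, $\rho\in(0,1)$ and $\mu_\infty\in\PP(E)$,
\begin{equation}\label{erg}
\big|\Phi_t(\mu)(f)-\mu_\infty(f)\big|\leq\tilde\alpha\rho^t\|f\|\qquad\text{for all }\mu\in\PP(E),\ t\geq0,\ f\in\CC_b(E).
\end{equation}
This property is derived from the stability assumption in \cite[Section 2.1]{AGJ}, and is taken as the hypothesis in \cite{CC}. It implies Lemma \ref{lem:stab} directly. Indeed, by the second identity in \eqref{flow}, for all $x,y\in E$,
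\[
\log\frac{\PV(t)1(x)}{\PV(t)1(y)}=\int_0^t\big(\Phi_s(\delta_x)(\VV)-\Phi_s(\delta_y)(\VV)\big)\,ds\leq\frac{2\tilde\alpha\|\VV\|}{\log(1/\rho)}=:\log\tilde\kappa.
\]
If $\mu(\PV(t)g)=0$, it follows that
\[
|\PV(t)g(x)|=\PV(t)1(x)\,\big|\Phi_t(\delta_x)(g)-\Phi_t(\mu)(g)\big|\leq2\tilde\alpha\tilde\kappa\,\rho^t\,\|g\|\,\inf_E\PV(t)1.
\]
Theorem \ref{thm:main} therefore remains valid with \eqref{erg} in place of Assumption \ref{ass:stab}.

\end{document}
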